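# An Exponential Separation Between Quantum Storage and Quantum Leakage for Randomness Extractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomness extractor can be required to withstand a quantum adversary who stores few qubits, or one whose side information leaves the source with high conditional min-entropy. The second guarantee implies the first. The converse is shown to fail by an exponential margin. An explicit strong extractor is given, with an $n$-bit source, an $O(\log n)$-bit seed and $n/3$ output bits, that is secure against $\Omega(\sqrt n)$ qubits of storage. Its output is nevertheless distinguished from uniform, with advantage $0.99$, by side information that lowers the min-entropy of a uniform source by only $O(\log n)$ bits. The gap is the largest possible: at constant error, the storage that an extractor must withstand in order to be guaranteed secure against $\ell$ bits of leakage is $\Theta(2^\ell)$. Finally, the two notions are shown to differ by an arbitrarily large factor even when the storage is a constant fraction of the source length.

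## I. Introduction

Can an adversary who knows little about a secret keep what they know in a small memory? The question arises in privacy amplification [1], where a strong extractor [2] and a public seed turn a partly secret string $X$ into a key. If the adversary holds a quantum system $E$ correlated with $X$, then a security proof must limit $E$ in some way. Two limits are in use.

- In the *bounded-storage* model, $X$ has high min-entropy and $E$ consists of few qubits [3], [4].
- In the *min-entropy* model, $E$ may have any dimension, but the probability of guessing $X$ from $E$ is small [5], [6]. Extractors that are secure in this model are called *quantum-proof*.

Quantum key distribution needs the second model, because the honest parties can estimate the adversary's information but not the size of their memory. Several constructions, however, were first analyzed in the bounded-storage model. Ta-Shma [7] and De and Vidick [8] treated Trevisan's extractor there, and the min-entropy model required a separate argument [9]. Ben-Aroya and Ta-Shma [10] obtained parameters against bounded storage that they could not obtain in general, and proposed such results as a first step toward the general case. Cheng and Wu [11] recently asked which samplers correspond to quantum-proof extractors, and proved an equivalence between matrix samplers and the bounded-storage notion. These works leave the following question open.

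> Is every extractor against bounded quantum storage also quantum-proof, up to a moderate loss in parameters?

A negative answer should meet three requirements.

- **(R1)** The extractor should be explicit, with a short seed and a long output.
- **(R2)** The attack should work on a uniform source and have advantage close to one.
- **(R3)** The gap should be too large for any polynomial loss in entropy or storage to repair.

### A. Known Comparisons

For classical side information the answer is positive.

**Example 1.** Suppose $E$ is classical and $H_{\min}(X|E)\ge k+\log(1/\epsilon)$. By Markov's inequality, $X$ has min-entropy at least $k$ given the value of $E$, except with probability $\epsilon$. An extractor for min-entropy $k$ with error $\epsilon$ therefore has error at most $2\epsilon$ against $E$, whatever the size of $E$ [4].

The standard example of a quantum attack does not separate the two models either.

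**Example 2.** In the hidden matching extractor, the seed pairs up bits of $X$ and the output lists the parities of the pairs. Gavinsky *et al.* [12] showed that it withstands $\Omega(\sqrt n)$ classical bits and is broken by $O(\log n)$ qubits. Since the attack uses few qubits, this extractor fails in both quantum models.

A separating attack must therefore use a system that is almost uninformative about $X$, and whose large dimension is nevertheless essential.

### B. Contributions

We answer the question negatively, meeting (R1)–(R3). We call $n-H_{\min}(X|E)$ the *leakage*.

**An exponential separation.** We construct an extractor that withstands $\Omega(\sqrt n)$ qubits and is broken by $O(\log n)$ bits of leakage (cf. Theorem 1). The source is read as two sequences of elements of $\mathrm{SL}_2(\mathbb F_q)$. The seed shifts one sequence against the other, and the output lists the products of the aligned elements.

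**Dependent outputs that appear independent.** The outputs for different seeds satisfy many algebraic relations. We show that ordered products of small matrices cannot detect any of them (cf. Lemma 3). The proof replaces the group products by fresh random elements one at a time, in an order that exists because the shifts do not wrap around.

**Separation of rates.** For arbitrarily small constants $\beta$, a variant withstands $\beta n$ qubits and is broken by $O(\beta^2\log(1/\beta))\,n$ bits of leakage (cf. Theorem 2).

**The cost of a generic reduction.** At constant error, security against $\Theta(2^\ell)$ qubits is necessary and sufficient to guarantee security against $\ell$ bits of leakage (cf. Corollary 1).

### C. Related Work

The closest work is that of Anselm, Kundu, Lalonde and Nayak [13], who separate one-way communication with and without prior entanglement. We take three ideas from it. These are the use of shifted products in a non-abelian group, the use of a uniform mixture of coset states in Watrous's membership test [14], and the reduction of a matrix estimate to scalar mixing estimates. Their lower bound hides one central factor in a list of products. An extractor must hide the whole list, and their construction does not do so. Section II-A gives the details.

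Our security proof uses the mixing inequality for quasirandom groups of Gowers [15] and Babai, Nikolov and Pyber [16]. Gowers and Viola [17] used mixing in $\mathrm{SL}_2(\mathbb F_q)$ to prove classical communication lower bounds. We also use the multivariate trace inequality of Sutter, Berta and Tomamichel [18]. Inequalities of this kind were applied to dependent random matrices by Garg *et al.* [19].

Berta, Fawzi and Scholz [20] give generic reductions from classical to quantum-proof security, with a loss in error that is exponential in the output length or in the leakage. Chakraborty, Banik and de Wolf [21] separate entangled from unentangled storage for a two-source extractor. In their setting both adversaries have bounded storage.

### D. Outline

Section II defines the two models and proves the separation. Section III treats longer outputs and linear storage. Section IV gives the matching reduction, and Section V discusses what remains open.

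## II. Storage Versus Leakage

We consider the following setting.

- The honest parties hold $X\in\{0,1\}^n$, and the adversary holds a finite-dimensional quantum system $E$.
- A uniform seed, independent of $(X,E)$, is made public.
- The adversary receives either the extractor's output or a uniform string, and must decide which.

A *state* is a family $\rho=(\rho_x)_{x\in\{0,1\}^n}$ of positive semidefinite operators on $E$ with $\operatorname{tr}\rho_x=\Pr(X=x)$. We write $\log$ for the logarithm to base 2 and $\|\cdot\|$ for the operator norm. Expectations are over uniform variables unless stated otherwise.

**Definition 1 (Storage and Leakage).** The *storage* of $\rho$ is $S(\rho)=\log\dim E$. Its *leakage* is

$$L(\rho)=n+\log\min\{\operatorname{tr}\omega:\ \omega\succeq\rho_x\text{ for all }x\}.$$

The minimum equals the best probability of guessing $X$ from $E$ [6]. Hence $L(\rho)=n-H_{\min}(X|E)$.

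**Definition 2 (Extractors).** The *error* of $\mathrm{Ext}:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ on $\rho$ is

$$\mathrm{err}(\mathrm{Ext},\rho)=\frac12\,\mathbf E_s\sum_{z}\Big\|\sum_{x:\,\mathrm{Ext}(x,s)=z}\rho_x-2^{-m}\sum_x\rho_x\Big\|_1 .$$

The map is a *$(k,b,\epsilon)$ extractor against quantum storage* if the error is at most $\epsilon$ whenever $H_\infty(X)\ge k$ and $S(\rho)\le b$. It is a *quantum-proof $(k,\epsilon)$ extractor* if the error is at most $\epsilon$ whenever $L(\rho)\le n-k$.

The following facts are standard, and are proved in Appendix A.

**Lemma 1.** For every state $\rho$,

1. $n-H_\infty(X)\le L(\rho)\le n-H_\infty(X)+S(\rho)$.
2. The error is the maximum, over operators $0\preceq F_{s,z}\preceq I$, of
$$\mathbf E_s\sum_x\operatorname{tr}\big[\rho_x\big(F_{s,\mathrm{Ext}(x,s)}-\mathbf E_zF_{s,z}\big)\big].$$

By part 1, a quantum-proof $(k-b,\epsilon)$ extractor is a $(k,b,\epsilon)$ extractor against quantum storage. Our main result rules out the converse.

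**Theorem 1.** For every integer $b\ge1$ and every $\epsilon\in(0,1)$, there is a polynomial-time map $\mathrm{Ext}:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^{n/3}$, with $n=\Theta(b^2/\epsilon^3)$ and $2^d<12b/\epsilon^2$, such that:

1. $\mathrm{Ext}$ is an $(n-b,b,\epsilon)$ extractor against quantum storage.
2. For every integer $j\ge1$, there is a state $\rho$ with $X$ uniform,
$$L(\rho)\le j\,(d+\log 3),\qquad \mathrm{err}(\mathrm{Ext},\rho)\ge1-(2/3)^j-2^{-b}.$$

For constant $\epsilon$, large $b$ and $j=12$, this gives storage $\Omega(\sqrt n)$, leakage $O(\log n)$ and advantage $0.99$. Taking $\epsilon=1/b$ instead gives storage $\Omega(n^{1/5})$ with error $O(n^{-1/5})$.

**Corollary 1.** Let $B(\ell)$ be the least $b$ such that, for all $n$, every $(n-\ell,b,1/20)$ extractor against quantum storage is a quantum-proof $(n-\ell,1/4)$ extractor. Then $B(\ell)=\Theta(2^\ell)$.

The corollary is proved in Section IV. We next describe the extractor and its two properties.

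Let $q=2^t$ with $t\ge4$, let $G=\mathrm{SL}_2(\mathbb F_q)$, and let $\Sigma=\mathbb F_q^3=\{0,1\}^{3t}$. Identify $G$ with the triples $(\alpha,\beta,\gamma)\in\Sigma$ for which $(\alpha,\beta)\ne(0,0)$, through the bijection

$$(\alpha,\beta,\gamma)\mapsto\begin{pmatrix}\alpha&\beta\\ \gamma&(1+\beta\gamma)/\alpha\end{pmatrix}\ \ (\alpha\ne0),\qquad(0,\beta,\gamma)\mapsto\begin{pmatrix}0&\beta\\ 1/\beta&\gamma\end{pmatrix}.$$

A fraction $q^{-2}$ of $\Sigma$ lies outside $G$. For $a\in\Sigma$, let $\bar a=a$ if $a\in G$, and let $\bar a$ be the identity otherwise. Put $a*c=\bar a\,\bar c\in G\subseteq\Sigma$.

**Definition 3 (Shifted-Product Extractor).** Let $D=2^d$ with $d\ge1$. Write the source as
$$x=(a_0,\dots,a_{D-1},c_0,\dots,c_{2D-1})\in\Sigma^{3D}.$$
For $s\in\{0,\dots,D-1\}$, define

$$\mathrm{SP}(x,s)=Z_s(x)=(a_u*c_{u+s})_{u=0}^{D-1}\in\Sigma^D,$$

where $u+s$ is a sum of integers. Thus $n=9Dt$ and $m=3Dt=n/3$.

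**Proposition 1 (Security).** Suppose $L(\rho)\le\Delta$ and $S(\rho)\le b$. If
$$D\ge2(\Delta+1)/\epsilon^2\quad\text{and}\quad t\ge8b+4d+2+3\epsilon D,$$
then $\mathrm{err}(\mathrm{SP},\rho)\le\epsilon$.

**Proposition 2 (Attack).** For every $j\ge1$ there are density operators $\tau_x$ and projections $\Pi_{s,z}$ such that, for all $x$ and $s$,

$$\operatorname{tr}(\tau_x\Pi_{s,Z_s(x)})=1,\qquad \mathbf E_z\operatorname{tr}(\tau_x\Pi_{s,z})\le(2/3)^j+2D/q^2 .$$

The state $\rho_x=2^{-n}\tau_x$ has $L(\rho)\le j\log(3D)$ and $S(\rho)\le j(3t+\log(3D))$.

Proposition 1 has separate parameters for leakage and storage. It therefore also bounds the memory that a low-leakage attack needs.

**Example 3.** Fix $d=12$ and let $t$ grow, so that $n=\Theta(t)$. There is a state with at most 14 bits of leakage and $3t+14$ qubits on which the error is at least $1/3-o(1)$. For large $t$, the error is at most $0.1$ on every state with at most 14 bits of leakage and $t/9$ qubits.

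### A. Comparison with Related Results

*1) Entanglement-assisted communication.* In [13], Alice holds two sequences in a group and Bob checks a claimed list of shifted products. The indices and shifts lie in $\mathbb F_2^d$, and the group is a Heisenberg group. It is shown there that $\Omega(n^{1/3})$ qubits are needed to distinguish the true list from its multiples by a central element.

That list is easy to distinguish from a uniform one. A Heisenberg group has a nontrivial one-dimensional character, and applying it to every entry reduces the problem to abelian hidden matching, which $O(\log n)$ qubits solve as in Example 2. We use a group with no small nontrivial representation, and prove that $\Omega(\sqrt n)$ qubits are needed to distinguish the list from uniform. Our argument also needs integer shifts. With shifts in $\mathbb F_2^d$, every seed uses every source element, and the replacement in Lemma 3 cannot begin.

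*2) Matrix samplers.* Cheng and Wu [11] show that an $(n-\log(1/\delta),\log(2N),\epsilon/2)$ extractor against quantum storage is a strong sampler for $N\times N$ matrices, with accuracy $\epsilon$ and failure probability $\delta$. For $\epsilon<1/2$, the map of Theorem 1 is thus such a sampler with $N=2^{b-1}$, accuracy $2\epsilon$ and failure probability $2^{-b}$. Their equivalence therefore does not extend to the min-entropy model with comparable parameters.

### B. Proof of Theorem 1

We use two known inequalities. The first is the mixing inequality of [15], [16], adapted to bit strings in Appendix A.

**Lemma 2.** Let $f,g,\phi:\Sigma\to\mathbb C$ be bounded by 1 in modulus. For independent uniform $a,c,y\in\Sigma$,

$$\big|\mathbf E\,f(a)g(c)\phi(a*c)-\mathbf E\,f(a)g(c)\phi(y)\big|\le2q^{-1/2}.$$

The second is due to Sutter, Berta and Tomamichel [18]. Let $\nu$ be the probability measure on $\mathbb R$ with density $\frac\pi2(\cosh\pi\theta+1)^{-1}$, and let $\|\cdot\|_2$ be the Frobenius norm. For Hermitian matrices $K_1,\dots,K_p$,

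$$\ln\Big\|\exp\sum_{l}K_l\Big\|_2\le\int\ln\big\|e^{(1+i\theta)K_1}\cdots e^{(1+i\theta)K_p}\big\|_2\,d\nu(\theta).\tag{1}$$

The main step of the proof is the following lemma.

**Lemma 3.** Let $\sigma$ be a density operator on $\mathbb C^N$. For each $s$, let $M_s$ map $\Sigma^D$ to $N\times N$ matrices of norm at most 1. Define

$$\Phi(z_0,\dots,z_{D-1})=\operatorname{tr}(W\sigma W^*),\qquad W=M_{D-1}(z_{D-1})\cdots M_0(z_0).$$

If $x$ is uniform and $z_0,\dots,z_{D-1}$ are independent and uniform, then

$$\big|\mathbf E\,\Phi(Z_0(x),\dots,Z_{D-1}(x))-\mathbf E\,\Phi(z_0,\dots,z_{D-1})\big|\le2D^2N^4q^{-1/2}.$$

*Proof.* Form the $D\times D$ array whose entry in row $u$ and column $s$ is $a_u*c_{u+s}$. Column $s$ is $Z_s(x)$. Replace the entries one at a time by independent uniform elements of $\Sigma$, in decreasing order of $u$ and, within a row, in decreasing order of $s$. It suffices to show that each of the $D^2$ replacements changes $\mathbf E\,\Phi$ by at most $2N^4q^{-1/2}$.

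Consider the replacement of entry $(u,s)$. Fix all the random variables except $a=a_u$, $c=c_{u+s}$ and the new element $y$. The other entries that have not yet been replaced are of two kinds.

- An entry $(u,s')$ with $s'<s$ may depend on $a$, but does not depend on $c$.
- An entry $(u',s')$ with $u'<u$ does not depend on $a$. It depends on $c$ only if $u'+s'=u+s$, which forces $s'>s$.

Hence the columns before $s$ are functions of $a$, and the columns after $s$ are functions of $c$. In column $s$, only the entry $(u,s)$ varies. Call its value $e$, so that $e=a*c$ before the replacement and $e=y$ after it. We can therefore write

$$W=C(c)\,M(e)\,A(a),$$

where all three factors have norm at most 1. With $P=A\sigma A^*$ and $Q=C^*C$,

$$\Phi=\operatorname{tr}(QMPM^*)=\sum_{i,j,k,l}P_{kl}(a)\;Q_{ij}(c)\;M_{jk}(e)\overline{M_{il}(e)} .$$

All these matrix entries have modulus at most 1. Apply Lemma 2 to each of the $N^4$ terms. ∎

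Lemma 3 applies to products taken in the order of the seeds. Inequality (1) reduces a sum of operators to exactly such products.

**Lemma 4.** Suppose $L(\rho)\le\Delta$ and $S(\rho)\le b$. Let $\lambda,\kappa\ge0$, and let $H_s(z)$ be Hermitian operators on $E$ with
$$H_s(z)\preceq\lambda I,\qquad \mathbf E_z\,e^{H_s(z)}\preceq e^\kappa I .$$
If $t\ge8b+4d+2+2\lambda D\log e$, then

$$\sum_s\sum_x\operatorname{tr}\big[\rho_xH_s(Z_s(x))\big]\le(\Delta+1)\ln2+D\kappa .$$

*Proof.* By Definition 1, there is a density operator $\sigma$ with $\rho_x\preceq2^{\Delta-n}\sigma$ for all $x$. We may take $\sigma$ positive definite, by increasing $\Delta$ slightly and passing to the limit. Put $H_x=\sum_sH_s(Z_s(x))$, and form the block-diagonal operators

$$\hat\rho=\bigoplus_x\rho_x,\qquad\hat\sigma=\bigoplus_x2^{-n}\sigma,\qquad\hat H=\bigoplus_xH_x .$$

Since $\hat\rho\preceq2^\Delta\hat\sigma$ and the logarithm is operator monotone, $\operatorname{tr}\hat\rho(\ln\hat\rho-\ln\hat\sigma)\le\Delta\ln2$. The Gibbs variational principle states that $\operatorname{tr}\hat\rho(K-\ln\hat\rho)\le\ln\operatorname{tr}e^K$ for Hermitian $K$. Taking $K=\ln\hat\sigma+\hat H$ gives

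$$\sum_x\operatorname{tr}(\rho_xH_x)\le\Delta\ln2+\ln\mathbf E_x\operatorname{tr}\exp(\ln\sigma+H_x).\tag{2}$$

For $\theta\in\mathbb R$, let $\Phi_\theta$ be the function $\Phi$ of Lemma 3 built from $M_s(z)=e^{(1+i\theta)H_s(z)/2}$. Apply (1) to the matrices
$$\tfrac12H_{D-1}(Z_{D-1}(x)),\ \dots,\ \tfrac12H_0(Z_0(x)),\ \tfrac12\ln\sigma .$$
Since $\|W\sigma^{(1+i\theta)/2}\|_2^2=\operatorname{tr}(W\sigma W^*)$, Jensen's inequality yields

$$\operatorname{tr}\exp(\ln\sigma+H_x)\le\int\Phi_\theta(Z_0(x),\dots,Z_{D-1}(x))\,d\nu(\theta).\tag{3}$$

Now $M_s(z)^*M_s(z)=e^{H_s(z)}$. For independent uniform $z_0,\dots,z_{D-1}$, average $W^*W$ first over $z_{D-1}$, then over $z_{D-2}$, and so on. This gives $\mathbf E\,W^*W\preceq e^{D\kappa}I$, and hence $\mathbf E\,\Phi_\theta(z_0,\dots,z_{D-1})\le e^{D\kappa}$.

Moreover, $\|M_s(z)\|\le e^{\lambda/2}$. Applying Lemma 3 to the matrices $e^{-\lambda/2}M_s$, we get

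$$\mathbf E_x\,\Phi_\theta(Z_0(x),\dots,Z_{D-1}(x))\le e^{D\kappa}+e^{\lambda D}\,2^{1+2d+4b-t/2}\le e^{D\kappa}+1\le2e^{D\kappa},$$

where the second inequality is the assumption on $t$. Substituting into (3) and then (2) proves the lemma. ∎

*Proof of Proposition 1.* Take operators $F_{s,z}$ attaining the maximum in Lemma 1, and put $Y_s(z)=F_{s,z}-\mathbf E_{z'}F_{s,z'}$. Then $\|Y_s(z)\|\le1$ and $\mathbf E_zY_s(z)=0$. By convexity, $e^{\epsilon y}\le\cosh\epsilon+y\sinh\epsilon$ for $|y|\le1$. Therefore

$$\mathbf E_z\,e^{\epsilon Y_s(z)}\preceq(\cosh\epsilon)I\preceq e^{\epsilon^2/2}I .$$

Since $2\log e<3$, Lemma 4 applies with $H_s=\epsilon Y_s$, $\lambda=\epsilon$ and $\kappa=\epsilon^2/2$. Its left-hand side is $\epsilon D\cdot\mathrm{err}(\mathrm{SP},\rho)$, so

$$\mathrm{err}(\mathrm{SP},\rho)\le\frac{(\Delta+1)\ln2}{\epsilon D}+\frac\epsilon2\le\epsilon .\qquad∎$$

*Proof of Proposition 2.* We adapt the coset-state test of [13], [14]. Suppose first that $j=1$. Let $\mathcal V$ consist of $3D$ positions, written $u$ for $0\le u<D$ and $v'$ for $0\le v<2D$. Given $x$, put $g_u=\bar a_u^{-1}$ and $g_{v'}=\bar c_v$. On $E=\mathbb C^{\mathcal V}\otimes\mathbb C^G$, define

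$$|\psi_{x,\gamma}\rangle=\frac1{\sqrt{3D}}\sum_{w\in\mathcal V}|w\rangle|\gamma g_w\rangle\quad(\gamma\in G),\qquad\tau_x=\frac1{|G|}\sum_{\gamma\in G}|\psi_{x,\gamma}\rangle\langle\psi_{x,\gamma}| .$$

For fixed $x$ the vectors $|\psi_{x,\gamma}\rangle$ are orthonormal, so $\tau_x\preceq I/|G|$. The operator $I/|G|$ has trace $3D$. Hence $L(\rho)\le\log(3D)$.

Given $s$ and $z=(y_0,\dots,y_{D-1})\in\Sigma^D$, let $U_{s,z}$ exchange the basis vectors
$$|u\rangle|g\rangle\ \longleftrightarrow\ |(u+s)'\rangle|g\bar y_u\rangle\qquad(0\le u<D,\ g\in G)$$
and fix all others. It is a Hermitian involution, so $\Pi_{s,z}=(I+U_{s,z})/2$ is a projection.

Call $u$ *wrong* if $\bar y_u\ne a_u*c_{u+s}$, that is, if $g_u\bar y_u\ne g_{(u+s)'}$. If $u$ is not wrong, then $U_{s,z}$ exchanges the two terms of $|\psi_{x,\gamma}\rangle$ at positions $u$ and $(u+s)'$. If $u$ is wrong, it maps both terms to vectors orthogonal to $|\psi_{x,\gamma}\rangle$. Consequently,

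$$\operatorname{tr}(\tau_x\Pi_{s,z})=1-\frac{\#\{u:\ u\text{ is wrong}\}}{3D}.$$

This equals 1 for $z=Z_s(x)$. For uniform $z$, each $u$ is wrong except with probability at most $(q+1)/q^3\le2/q^2$. So the trace equals $2/3$ except with probability at most $2D/q^2$. For general $j$, take the $j$-th tensor powers of $\tau_x$ and $\Pi_{s,z}$. ∎

It remains to choose the parameters in Theorem 1. Let $D$ be the least power of two with $D\ge6b/\epsilon^2$, and let $t=\lceil9\epsilon D\rceil$. Then $D<12b/\epsilon^2$ and $n=9Dt=\Theta(b^2/\epsilon^3)$.

We have $\epsilon D\ge6b$ and $(\epsilon D)^2\ge D$, so $d\le2\log(\epsilon D)\le\epsilon D$. It follows that
$$8b+4d+2+3\epsilon D\le9\epsilon D\le t .$$
If $H_\infty(X)\ge n-b$ and $S(\rho)\le b$, then $L(\rho)\le2b$ by Lemma 1. Since $2(2b+1)\le6b$, Proposition 1 with $\Delta=2b$ gives part 1. Part 2 follows from Proposition 2 and Lemma 1, because $2D/q^2=2^{1+d-2t}\le2^{-b}$. ∎

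## III. Storage Versus Leakage: Variations and Extensions

The extractor of Theorem 1 discards two thirds of the source, and it withstands only sublinear storage. We show that a separation remains when either feature is removed.

### A. Extracting Almost All the Entropy

**Corollary 2.** At the cost of a longer seed, the extractor of Theorem 1 can be extended to an $(n-b,b,2\epsilon)$ extractor against quantum storage with $n-2b-2\lceil\log(1/\epsilon)\rceil$ output bits. The states in part 2 of the theorem give the same lower bound on its error.

*Proof.* Append a two-universal hash of $X$, chosen with a fresh seed, of length $m'=n-2b-m-2\lceil\log(1/\epsilon)\rceil$. Suppose $H_\infty(X)\ge n-b$ and $S(\rho)\le b$. Fix $s$, and add $Z_s(X)$ to the side information. Replacing $\omega$ by $\omega\otimes I$ in Definition 1 shows that the conditional min-entropy is still at least $k=n-2b-m$.

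By the leftover hash lemma [5], [22], the appended bits have error at most $\frac12\,2^{(m'-k)/2}\le\epsilon$ against this side information. The triangle inequality gives total error at most $2\epsilon$. The attack simply ignores the appended bits. ∎

### B. Linear Storage

We now keep the number of shifts small and remove a few output bits by hashing.

**Theorem 2.** Let $\epsilon\in(0,1/2]$, let $b$ be an integer, and let $D$ be a power of two with $2\le D\le b$. There is an explicit $(n-b,b,\epsilon)$ extractor against quantum storage, with $n\le216\,bD/\epsilon$ and at least $n/4$ output bits, whose error is at least $1-\epsilon$ on a state with $X$ uniform and

$$L(\rho)\le\frac{\log(3D)}{9D^2}\,n .$$

For fixed $\epsilon$, the storage rate is $\Omega(1/D)$ and the leakage rate is $O(D^{-2}\log D)$. Thus no reduction that loses only a constant factor exists, even at constant rates.

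The proof uses an operator form of the leftover hash lemma. For $h\in\mathbb F_{2^m}$, let $\varphi_h(z)$ be the first $m-r$ bits of the field product $hz$.

**Lemma 5.** Let $Y_h(y)$ be Hermitian operators with $\|Y_h(y)\|\le1$ and $\sum_yY_h(y)=0$ for each $h$. Then $\bar Y(z)=\mathbf E_h\,Y_h(\varphi_h(z))$ satisfies $\mathbf E_z\bar Y(z)^2\preceq2^{-r}I$.

The proof of the lemma is in Appendix B.

*Proof of Theorem 2.* Put $r=\lceil5b/(\epsilon D)\rceil\le6b/(\epsilon D)$ and $t=4rD$. Define

$$\mathrm{Ext}(x,(s,h))=\varphi_h(Z_s(x)).$$

Then $n=36rD^2\le216\,bD/\epsilon$, and the output has $n/3-r\ge n/4$ bits.

To prove security, suppose $H_\infty(X)\ge n-b$ and $S(\rho)\le b$, so that $L(\rho)\le2b$. Take optimal operators $F_{s,h,y}$ in Lemma 1, and put

$$\bar Y_s(z)=\mathbf E_h\big[F_{s,h,\varphi_h(z)}-\mathbf E_yF_{s,h,y}\big].$$

The error equals $\mathbf E_s\sum_x\operatorname{tr}[\rho_x\bar Y_s(Z_s(x))]$. By Lemma 5, $\mathbf E_z\bar Y_s(z)^2\preceq2^{-r}I$, which also gives $\|\mathbf E_z\bar Y_s(z)\|\le2^{-r/2}$.

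Let $\lambda=r\ln2$. For $|y|\le1$, the power series gives $e^{\lambda y}\le1+\lambda y+e^\lambda y^2$. Hence

$$\mathbf E_z\,e^{\lambda\bar Y_s(z)}\preceq\big(1+\lambda e^{-\lambda/2}+1\big)I\preceq3I .$$

Since $2rD\ge20b\ge8b+4d+2$, Lemma 4 applies with $H_s=\lambda\bar Y_s$ and $\kappa=\ln3$. Dividing its conclusion by $\lambda D$, we obtain

$$\mathrm{err}(\mathrm{Ext},\rho)\le\frac{2b+1}{rD}+\frac{\log3}{r}\le\frac{3\epsilon}5+\frac{\epsilon\log3}5<\epsilon .$$

For the attack, take $j=4r$ in Proposition 2. The leakage is at most $4r\log(3D)$, which is the claimed bound. Both $(2/3)^{4r}$ and $2D/q^2$ are at most $2^{-2r}$, and $r\ge5/\epsilon$. Therefore

$$2^r\,\mathbf E_z\operatorname{tr}(\tau_x\Pi_{s,z})\le2^{1-r}\le\epsilon^2/4 .\tag{4}$$

Let $\mu=\epsilon/2$. Given $(s,h,y)$, the adversary uses

$$F=T(T+\mu I)^{-1},\qquad T=\sum_{z:\,\varphi_h(z)=y}\Pi_{s,z}.$$

The function $u\mapsto u/(u+\mu)$ is operator monotone on $[0,\infty)$. If $y$ is the true output, then $T\succeq\Pi_{s,Z_s(x)}$, so $F\succeq\Pi_{s,Z_s(x)}/(1+\mu)$. The test then accepts with probability at least $1-\epsilon/2$.

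If $y$ is uniform, then $\mathbf E_yT=2^r\mathbf E_z\Pi_{s,z}$. Since $F\preceq T/\mu$, (4) shows that the test accepts with probability at most $\epsilon/2$. The advantage is thus at least $1-\epsilon$. ∎

## IV. Simulating Leakage with Storage

Exponentially many bits of storage suffice to simulate any leakage. The proof is the usual sketching argument for inner products [23], which was applied to entanglement-assisted communication in [24], [13]. We include it for completeness.

**Theorem 3.** Let $\delta\in(0,1)$, and let $b\ge2^{\ell+1}/\delta^3$ be an integer. Every $(n-\ell,b,\epsilon)$ extractor against quantum storage is a quantum-proof $(n-\ell,\epsilon+4\delta)$ extractor.

*Proof.* Let $L(\rho)\le\ell$, so that $H_\infty(X)\ge n-\ell$. Write $\rho_x=p(x)\tau_x$ with $\tau_x$ a density operator. Choose a density operator $\sigma$ with $\rho_x\preceq2^{\ell-n}\sigma$, and restrict $E$ to its support. For $p(x)>0$ and $0\preceq F\preceq I$, put

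$$\alpha_x=\sigma^{-1/4}\tau_x\sigma^{-1/4},\qquad\beta_F=\sigma^{1/4}F\sigma^{1/4}.$$

In the real Euclidean space of Hermitian matrices, $\langle\alpha_x,\beta_F\rangle=\operatorname{tr}(\tau_xF)$ and $\|\beta_F\|_2\le1$. Also,

$$\|\alpha_x\|_2^2=\operatorname{tr}\big(\tau_x\,\sigma^{-1/2}\tau_x\sigma^{-1/2}\big)\le2^{\ell-n}/p(x).$$

Hence $\sum_xp(x)\|\alpha_x\|_2^2\le2^\ell$. With $R^2=2^\ell/\delta$, Markov's inequality gives $\|\alpha_X\|_2\le R$ except with probability $\delta$. For such $x$, append a coordinate to $\alpha_x$ so that its norm is exactly $R$, and append a zero to each $\beta_F$.

Draw independent standard Gaussian vectors $\xi_1,\dots,\xi_b$. The adversary stores the $b$ bits $e_i=\operatorname{sign}\langle\xi_i,\alpha_x\rangle$, or arbitrary bits if $x$ is exceptional. In place of measuring $F$, they accept with probability

$$\frac{R\sqrt{\pi/2}}{b}\sum_{i=1}^be_i\langle\xi_i,\beta_F\rangle,$$

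clipped to $[0,1]$. For unexceptional $x$, the unclipped value has mean $\operatorname{tr}(\tau_xF)$ and variance at most $\pi R^2/(2b)\le\delta^2$.

On average over the $\xi_i$, each of the two acceptance probabilities in Lemma 1 therefore changes by at most $2\delta$. For some fixed choice of the $\xi_i$, this adversary has advantage at least $\mathrm{err}(\mathrm{Ext},\rho)-4\delta$. By assumption, that advantage is at most $\epsilon$. ∎

*Proof of Corollary 1.* Theorem 3 with $\epsilon=\delta=1/20$ gives $B(\ell)\le\lceil16000\cdot2^\ell\rceil$.

For the lower bound, let $\ell$ be large, and apply Theorem 1 with $\epsilon=1/20$, $j=1$ and $b=\lfloor2^\ell/14400\rfloor\ge\ell$. The resulting map is an $(n-\ell,b,1/20)$ extractor against quantum storage. The attack has leakage less than $\log(14400\,b)\le\ell$, and its advantage is at least $1/3-2^{-b}>1/4$. Hence $B(\ell)>b$. ∎

## V. Discussion

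The attack keeps a superposition over $3D$ positions together with a register holding a group element. A random left factor masks that register, so it adds nothing to the leakage bound $\log(3D)$. Proposition 1 shows that no substantially smaller register can take its place. A security proof that counts the adversary's qubits can therefore miss an attack that reveals almost nothing about the source.

Our results have two limitations. First, they concern sources of high min-entropy, and they do not decide whether a uniformly random function with a short seed is quantum-proof, a question left open in [20]. Second, our error bounds are at best inverse polynomial. With $O(\log n)$ bits of leakage this is unavoidable, since every $(k,\epsilon)$ extractor is a quantum-proof $(k+1,O(2^{n-k}\epsilon))$ extractor [20]. We do not know whether polylogarithmic leakage can break an extractor that has negligible error against $n^{\Omega(1)}$ qubits.

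## Appendix A: Proofs for Section II

### A. Proof of Lemma 1

1) If $\omega\succeq\rho_x$ for all $x$, then $\operatorname{tr}\omega\ge\max_x\operatorname{tr}\rho_x=2^{-H_\infty(X)}$. This is the lower bound. The choice $\omega=2^{-H_\infty(X)}I$ gives the upper bound.

2) For fixed $s$, the operators inside the trace norms in Definition 2 form a block-diagonal Hermitian operator $K$ of trace zero. For such an operator, $\frac12\|K\|_1=\max_{0\preceq F\preceq I}\operatorname{tr}(FK)$, and the maximum is attained by a block-diagonal $F$. Expanding $\operatorname{tr}(FK)$ gives the stated expression. ∎

### B. Proof of Lemma 2

Every nontrivial irreducible complex representation $\pi$ of $\mathrm{SL}_2(\mathbb F_q)$ has dimension $d_\pi\ge(q-1)/2$, a classical fact (see [15], [17]).

Suppose first that $a,c,y$ are uniform on $G$. Let $f_0=f-\mathbf Ef$ and $k(y)=\mathbf E_a\,f_0(a)g(a^{-1}y)$. The difference to be bounded equals $\mathbf E_y\,k(y)\phi(y)$.

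With $\hat f(\pi)=\mathbf E_af(a)\pi(a)$, we have $\hat k(\pi)=\hat f_0(\pi)\hat g(\pi)$, and $\hat f_0$ vanishes at the trivial representation. Plancherel's identity gives $d_\pi\|\hat f_0(\pi)\|_2^2\le\mathbf E|f_0|^2\le1$. Hence

$$\mathbf E|k|^2=\sum_{\pi\ne1}d_\pi\|\hat f_0(\pi)\hat g(\pi)\|_2^2\le\frac2{q-1}\sum_\pi d_\pi\|\hat g(\pi)\|_2^2\le\frac2{q-1}.$$

By Cauchy–Schwarz, the difference is at most $\sqrt{2/(q-1)}$.

Now let $a,c,y$ be uniform on $\Sigma$. Conditioning on an event of probability at least $1-p$ changes the mean of a function bounded by 1 by at most $2p$. Conditioning the variables to lie in $G$ thus changes the two expectations by at most $4q^{-2}$ and $6q^{-2}$. For $q\ge16$, we have $\sqrt{2/(q-1)}+10q^{-2}\le2q^{-1/2}$. ∎

## Appendix B: Proof of Lemma 5

Let $M=2^m$ and $M'=2^{m-r}$. Fix a unit vector $\psi$, and put

$$v_z=\bar Y(z)\psi,\qquad\bar v=\mathbf E_zv_z,\qquad J=\mathbf E_z\|v_z\|^2,\qquad w_{h,y}=\frac1M\sum_{z:\,\varphi_h(z)=y}v_z .$$

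We must show that $J\le2^{-r}$. For $z\ne z'$, the element $h(z-z')$ is uniform, so $\Pr_h(\varphi_h(z)=\varphi_h(z'))=1/M'$. Using also $\sum_yw_{h,y}=\bar v$, we get

$$\mathbf E_h\sum_y\Big\|w_{h,y}-\frac{\bar v}{M'}\Big\|^2=\mathbf E_h\sum_y\|w_{h,y}\|^2-\frac{\|\bar v\|^2}{M'}=\Big(1-\frac1{M'}\Big)\frac JM .$$

Since $\sum_yY_h(y)=0$, Cauchy–Schwarz gives

$$J=\mathbf E_h\sum_y\Big\langle w_{h,y}-\frac{\bar v}{M'},\,Y_h(y)\psi\Big\rangle\le\sqrt{\frac JM}\,\sqrt{M'} .$$

Thus $J\le M'/M=2^{-r}$. ∎
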